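# Telescoping maximal correlations: bilateral determinism and interlaced mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary sequence is *ρ-mixing* if the maximal correlation $\rho(n)$ between its past and its future from time $n$ on tends to $0$. It is *bilaterally deterministic* if each of its terms can be recovered from the terms lying arbitrarily far away on both sides. Bradley showed in 1986 that a real-valued sequence can have both properties. Burton, Denker and Smorodinsky asked in 1996 whether a finite-state sequence can.

I shall prove that it can, with six states and with $\rho(n)$ below any prescribed positive sequence. More generally, every finite-state stationary sequence which is not $m$-dependent is a letter-by-letter image of a finite-state bilaterally deterministic sequence having exactly the same coefficients $\rho(n)$.

The correlation bounds rest on a Fourier expansion. Peyre's technique of tensorization by telescopic sums shows that every φ-mixing Markov chain is $\rho^*$-mixing, with $\rho^*(n)\le 2\sqrt{2\phi(n)}$. These results answer Questions 3 and 5 of Bradley's survey on strong mixing conditions.

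## Introduction

### Overview of the paper

- Section 0 recalls the two questions and what was known about them.
- Section 1 contains the tensorization lemma used in both answers.
- Section 2 is the main part. It builds the bilaterally deterministic sequences (Theorem 2.1) and shows that the result is optimal.
- Section 3 treats Markov chains (Theorem 3.1). It does not depend on Section 2.

### Conventions and notation

- Time intervals are intervals of integers, and $X_J$ stands for $(X_t)_{t\in J}$. "Stationary" means strictly stationary. Measurability is understood modulo null sets.
- $\|\cdot\|$ is the $L^2$ norm. The *maximal correlation* $\{X:Y\}$ is the supremum of $|\mathbf E[fg]|$ over centered $f=f(X)$ and $g=g(Y)$ of norm $1$.
- For a sequence $X$, put
$$\rho_X(n)=\sup_t\{X_{(-\infty,t]}:X_{[t+n,\infty)}\},\qquad \rho^*_X(n)=\sup_{\operatorname{dist}(S,T)\ge n}\{X_S:X_T\}.$$
Also, $\phi_X(n)$ is the supremum of $|\mathbf P[B|A]-\mathbf P[B]|$ over $t$, over $A\in\sigma(X_{(-\infty,t]})$ of positive probability, and over $B\in\sigma(X_{[t+n,\infty)})$. The sequence is ρ-, $\rho^*$- or φ-*mixing* if the corresponding coefficient tends to $0$.
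- The *double tail* of $X$ is $\bigcap_N\sigma(X_t:|t|>N)$. The sequence is *bilaterally deterministic* if it is measurable with respect to its double tail.

Two classical facts will be used. First, $\{X_S:X_T\}$ is the supremum of the same quantity over finite subsets of $S$ and $T$. Second, if the pairs $(X,Y)$ and $(X',Y')$ are independent, then $\{(X,X'):(Y,Y')\}=\max(\{X:Y\},\{X':Y'\})$ [7].

## 0. Motivation

### 0.1. Some results on the double tail

Olshen [10] found a stationary sequence whose two one-sided tails are trivial while its double tail is not. Gurevich [8] found a finite-state one with trivial one-sided tails which is even bilaterally deterministic. Ornstein and Weiss [11] then showed that every ergodic transformation of finite entropy has a bilaterally deterministic finite generator.

Some mixing conditions rule this behaviour out.

**0.1 Proposition** ([4, §2.5]). *If $X$ is absolutely regular (β-mixing), or if $\rho^*_X(n)<1$ for some $n$, then the double tail of $X$ is trivial.*

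Other conditions do not. Bradley [1] built a bilaterally deterministic ρ-mixing sequence with an arbitrarily fast rate, but its state space is not discrete. Burton, Denker and Smorodinsky [5] built a finite-state one which is strongly mixing in Rosenblatt's weaker sense. They left the following question.

**0.2 Question** ([5]; [4, Question 3]). Is there a nondegenerate stationary finite-state sequence which is ρ-mixing and bilaterally deterministic?

### 0.2. Some results on interlaced mixing

A φ-mixing sequence is ρ-mixing, but even for Markov chains ρ-mixing does not imply $\rho^*$-mixing [3]. Bradley [2] conjectured that φ-mixing implies $\rho^*$-mixing. He proved $\rho^*$-mixing for Markov chains under the stronger condition of lower ψ-mixing. The general Markov case was left open.

**0.3 Question** ([4, Question 5]). Is every φ-mixing Markov chain $\rho^*$-mixing?

I know of no published answer to either question.

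### 0.3. Problematics

Each question calls for a small maximal correlation between two families which may be very dependent in total variation. In the first case, the past and the future will share infinitely many parity constraints. In the second, $S$ and $T$ may face each other across infinitely many gaps.

Peyre [12] developed a method for such situations. One reveals the variables in a chosen order and splits both test functions into martingale increments. One then bounds the correlation produced at each step, conditionally on the earlier steps, and sums these bounds in $\ell^2$.

For Question 0.2 his theorems cannot simply be quoted, because the natural conditional correlations have essential supremum $1$. I shall use a Fourier expansion there and his method for Question 0.3, writing both as telescopic sums. At each step only one of the two functions needs to have a small increment, and which one may depend on chance.

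## 1. Tensorization along a common filtration

Let $(\mathcal H_k)_{k\ge0}$ be a filtration and $\mathcal H_\infty=\bigvee_k\mathcal H_k$. For $h\in L^2$, write
$$h_0=\mathbf E[h|\mathcal H_0],\qquad h_\infty=\mathbf E[h|\mathcal H_\infty],\qquad \Delta_kh=\mathbf E[h|\mathcal H_k]-\mathbf E[h|\mathcal H_{k-1}].$$

**1.1 Lemma.** *Let $f,g\in L^2$ satisfy $\mathbf E[fg]=\mathbf E[f_\infty g_\infty]$. Suppose there are events $(E_k)_{k\ge1}$ and a number $0\le\varepsilon\le1/\sqrt2$ such that*
$$\sum_k\|\mathbf 1_{E_k}\Delta_kf\|^2\le\varepsilon^2\|f-f_0\|^2,\qquad \sum_k\|\mathbf 1_{E_k^c}\Delta_kg\|^2\le\varepsilon^2\|g-g_0\|^2 .$$
*Then*
$$\big|\mathbf E[fg]-\mathbf E[f_0g_0]\big|\le2\varepsilon\sqrt{1-\varepsilon^2}\;\|f-f_0\|\,\|g-g_0\|.$$

*Proof.* We may assume $\|f-f_0\|=\|g-g_0\|=1$. Write the two sums of the hypothesis as $\sin^2\alpha$ and $\sin^2\beta$, with $0\le\alpha,\beta\le\arcsin\varepsilon\le\pi/4$. The increments are orthogonal, so
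$$\sum_k\|\mathbf 1_{E_k^c}\Delta_kf\|^2\le\cos^2\alpha,\qquad\sum_k\|\mathbf 1_{E_k}\Delta_kg\|^2\le\cos^2\beta,$$
and $\mathbf E[fg]-\mathbf E[f_0g_0]=\sum_k\mathbf E[\Delta_kf\,\Delta_kg]$. Split the $k$-th term according to $E_k$ and apply Cauchy–Schwarz to each half of the sum. This gives the bound
$$\sin\alpha\cos\beta+\cos\alpha\sin\beta=\sin(\alpha+\beta)\le\sin(2\arcsin\varepsilon).\qquad\square$$

**1.2 Remark.** The telescopic expansion is Peyre's, and the constant is that of his "$\mathbb Z$ against $\mathbb Z$" theorem [12] with two equal nonzero terms. The modification is the use of the events $E_k$.

## 2. Bilaterally deterministic sequences

### 2.1. Statement

**2.1 Theorem.** *Let $Y$ be a stationary sequence with values in a finite set $\mathsf A$, and let $r(1),r(2),\dots$ be positive numbers. There is a stationary sequence $X_t=(Y_t,U_t,V_t)$ with values in $\mathsf A\times\{0,1,2\}\times\{\pm1\}$, whose first component has the law of $Y$ and whose second component is i.i.d. uniform, such that:*

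1. *$X$ is bilaterally deterministic;*
2. *$\rho_Y(n)\le\rho_X(n)\le\max(\rho_Y(n),r(n))$ for all $n\ge1$.*

Taking $Y$ constant answers Question 0.2.

**2.2 Corollary.** *For any positive sequence $r$, there is a nondegenerate stationary six-state sequence which is bilaterally deterministic and satisfies $\rho(n)\le r(n)$ for all $n\ge1$.*

If $Y$ is not $m$-dependent for any $m$, then $\rho_Y$ is positive and we may take $r=\rho_Y$.

**2.3 Corollary.** *Every finite-state stationary sequence which is not $m$-dependent for any $m$ is a letter-by-letter image of a finite-state, stationary, bilaterally deterministic sequence with the same coefficients $\rho(n)$.*

The sequence $U$ will designate certain long intervals, and a parity constraint will be imposed on each of them. Storing a window in distant parity bits is the classical route to bilateral determinism; compare [11]. The work lies in making the constraints almost invisible in maximal correlation.

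### 2.2. The construction

Replacing $r(n)$ by $\min(1,r(1),\dots,r(n))$, we may assume that $r$ is nonincreasing and at most $1$. Let $U$ be i.i.d. uniform on $\{0,1,2\}$ and independent of $Y$, and put $Z=(Y,U)$.

Consider the pairs $(q,\theta)$ where $q$ is a positive integer and $\theta:\mathsf A\times\{0,1,2\}\to\{\pm1\}$. Fix a list $(q_k,\theta_k)_{k\ge1}$ in which each such pair occurs infinitely often.

Put $m_0=L_0=\ell_0=1$. For $k\ge1$, first set
$$Q_k=4q_k(m_{k-1}+1),\qquad m_k=6Q_k .$$
Then choose an integer $\ell_k>\ell_{k-1}$, put $p_k=9^{-\ell_k}$, and choose $L_k\equiv1\pmod{Q_k}$, in such a way that
$$\tfrac1{40}\le p_kL_k\le\tfrac1{20},\qquad L_k\ge20(m_k+L_{k-1}+\ell_k+k),\tag{1}$$
$$(2\ell_k+2k)\,3^{2k+1}p_k\le\tfrac1{10},\tag{2}$$
$$\varepsilon_k^2:=(m_k+L_{k-1}+\ell_k)\,3^{-\ell_k}\le2^{-k-2}\,r(m_k)^2 .\tag{3}$$
Any sufficiently large $\ell_k$ allows this. Finally let
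$$T_k=\big\{t\in[0,L_k-1]:\ q_k\text{ divides }t,\ \ (t\bmod Q_k)\in\{0\}\cup[Q_k/4,\,3Q_k/4]\big\}.$$
This set contains $0$ and $L_k-1$.

**2.4 Definition.** A *$k$-marker* is an occurrence in $U$ of the word $1\,0\cdots0\,1$ of length $2\ell_k$. An interval $I=[a,b]$ of $L_k$ points is a *check of level $k$* if:

- (i) a $k$-marker starts at $a$;
- (ii) $U_b=2$;
- (iii) $I$ contains no other $k$-marker;
- (iv) for $1\le j<k$, no $j$-marker starts at $b-L_j+1$.

The *support* and the *parity* of such a check are
$$T(I)=a+T_k,\qquad\chi_I=\prod_{t\in T(I)}V_t\,\theta_k(Z_t).$$

Whether $I$ is a check depends only on $U_I$.

For a finite set $A$ of checks, let $T(A)$ be the symmetric difference of their supports and $\chi_A$ the product of their parities. Thus $\chi_A=\pm\prod_{t\in T(A)}V_t$, with a sign depending only on $Z$. If $A\neq\emptyset$, let $a(A)$ be the smallest left end and $b(A)$ the largest right end in $A$.

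**2.5 Claim.** *Distinct checks of the same level are disjoint. Distinct checks have distinct left ends and distinct right ends. Consequently, for $A\ne\emptyset$,*
$$\min T(A)=a(A)<b(A)=\max T(A).$$

*Proof.* Suppose a $k$-marker starts at $a'\in(a,b]$, where $[a,b]$ is a check of level $k$. By (ii) the marker does not contain $b$. So it lies inside $[a,b]$, contrary to (iii). This proves the first assertion.

Markers of different levels cannot start at the same place, so left ends are distinct. Right ends are distinct by (iv). The last assertion follows because each support contains both ends of its check. $\square$

In coding theory, a family of vectors with distinct left ends and distinct right ends is said to be in minimal-span form [9].

**2.6 Definition.** Conditionally on $Z$, for each finite interval $J$, let $V_J$ have the density
$$D_J=\prod_{\text{checks }I\subset J}(1+\chi_I)$$
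with respect to the uniform law on $\{\pm1\}^J$.

These densities are consistent. Indeed, let $t$ be an endpoint of $J$. By Claim 2.5, at most one check inside $J$ contains $t$, and its factor averages to $1$ over $V_t$. So averaging $D_J$ over $V_t$ gives $D_{J\setminus\{t\}}$. In particular each $D_J$ has mean $1$.

This defines $X=(Z,V)$, which is stationary because the rule commutes with translations. Almost surely $\chi_I=1$ for every check $I$. We shall also use the following property repeatedly:

$(\ast)$ The conditional law of $V_J$ given the whole of $Z$ depends only on $Z_J$.

### 2.3. Presence of bilateral determinism

For $\tau\in T_k\cap[L_k/4,3L_k/4]$, let $\Gamma_k(\tau)$ be the event that $[-\tau,\,L_k-1-\tau]$ is a check of level $k$ and remains one however $U$ is modified on $[-k,k]$. This event depends only on the $U_t$ with $|t|>k$. Let $\Gamma_k=\bigcup_\tau\Gamma_k(\tau)$.

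**2.7 Claim.** $\mathbf P[\Gamma_k]\ge1/(2000\,q_k)$.

*Proof of Theorem 2.1(1), admitting the claim.* Fix $N$, an integer $q>N$ and a function $\theta$. Consider the event that $\Gamma_k$ occurs for infinitely many $k$ with $(q_k,\theta_k)=(q,\theta)$. It is a tail event of the i.i.d. sequence $U$, and it has positive probability by the claim. So it is almost sure.

Take the first such $k\ge N$, and let $I$ be the corresponding check. Both are determined by the $U_t$ with $|t|>N$. The support $T(I)$ contains $0$ and lies in $q\mathbb Z$, so it meets $[-N,N]$ only at $0$. Since $\chi_I=1$,
$$V_0\,\theta(Z_0)=\prod_{t\in T(I)\setminus\{0\}}V_t\,\theta(Z_t)$$
is measurable with respect to $\sigma(X_t:|t|>N)$.

The choice $\theta\equiv1$ gives $V_0$, and the other choices then give $Z_0$. As $N$ was arbitrary, $X_0$ is measurable with respect to the double tail. By stationarity, so is every $X_t$. $\square$

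*Proof of Claim 2.7.* Fix $\tau$, and write $[a,b]$ for the corresponding interval. Condition on (i) and (ii), which have joint probability $p_k/3$. By (1), the marker at $a$ and the last $L_{k-1}$ points of $[a,b]$ are disjoint from $[-k-2\ell_k,\,k+2\ell_k]$. The event $\Gamma_k(\tau)$ can then fail in only three ways.

- *Another $k$-marker occurs in $[a,b]$.* It can share at most one letter with the first marker, and it cannot contain $b$. So this has conditional probability at most $3p_kL_k\le3/20$.
- *Some interval of $2\ell_k$ points meets $[-k,k]$, and $U$ agrees with the marker word on the part of it outside $[-k,k]$.* There are $2\ell_k+2k$ such intervals, each contributing at most $3^{2k+1}p_k$. By (2), the total is at most $1/10$.
- *Condition (iv) fails.* This has conditional probability at most $\sum_jp_j\le1/72$.

Hence $\mathbf P[\Gamma_k(\tau)]\ge p_k/6$.

For different $\tau$ these events are disjoint, since two checks of level $k$ cannot both contain $0$. The interval $[L_k/4,3L_k/4]$ contains at least $L_k/(4Q_k)$ full periods of $T_k$, each with at least $Q_k/(2q_k)$ points. Therefore $\mathbf P[\Gamma_k]\ge p_kL_k/(48q_k)$, and (1) concludes. $\square$

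### 2.4. Presence of ρ-mixing

Throughout this subsection, fix $1\le n\le M$ and put
$$J_-=[-M,0],\qquad G=[1,n-1],\qquad J_+=[n,M].$$

**2.8 Definition.** A check is *crossing* if it is contained in $[-M,M]$ but neither in $J_-$ nor in $J_+$. A *link* is a set $A$ of crossing checks such that $T(A)\cap G=\emptyset$. The *level* of a link is the highest level of its checks, and the empty link has level $0$.

A crossing check $[a,b]$ has $a<n$ and $b>0$. By Claim 2.5, a nonempty link therefore satisfies $a(A)\in J_-$ and $b(A)\in J_+$. The links of level at most $k$ form a group under symmetric difference.

The first point is that a long gap removes the low levels completely.

**2.9 Claim.** *If $k\ge1$ and $n>m_k$, there is no link of level $k$.*

*Proof.* Let $A$ be such a link. The gap $G$ has at least $m_k$ points and is disjoint from $T(A)$. By Lemma 2.13 in the appendix, some $t\in G$ lies in no check of $A$.

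If some checks of $A$ lie to the left of $t$, the largest of their right ends belongs to $T(A)\cap G$. If some lie to the right, the smallest of their left ends does. Both cases are impossible. $\square$

We now describe the dependence between the two sides given $Z$. For $R\subset\mathbb Z$ finite, put $v_R=\prod_{t\in R}V_t$. Call $R,R'\subset J_+$ *equivalent* if $R\,\triangle\,R'=T(B)$ for some set $B$ of checks contained in $J_+$.

Expanding $D_{J_+}$ shows that, given $Z$, equivalent sets give the same function up to sign, while inequivalent sets give orthogonal functions. So one representative from each class yields an orthonormal basis for the functions of $V_{J_+}$. The classes depend only on $U_{J_+}$. The same definitions and remarks apply to $J_-$.

For a link $A$, call $T(A)\cap J_\pm$ its *traces*, and put $v_A^\pm=v_{T(A)\cap J_\pm}$.

**2.10 Claim.** *Distinct links have inequivalent traces on $J_+$, and also on $J_-$. For a nonempty link $A$, the number $b(A)$ is determined by the class of its trace on $J_+$.*

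*Proof.* Let $A\neq\emptyset$. The sets equivalent to its trace on $J_+$ are the sets $T(A\cup B)\cap J_+$, where $B$ is a set of checks contained in $J_+$. By Claim 2.5, such a set has maximum $b(A\cup B)\ge b(A)$, with equality for $B=\emptyset$.

So no set of the class is empty, and $b(A)$ is the least maximum of a set of the class. Applying the first conclusion to the symmetric difference of two distinct links shows that their traces are inequivalent. The argument on $J_-$ is symmetric. $\square$

Let $f=f(X_{J_-})$ and $g=g(X_{J_+})$ be centered, and put
$$\hat f(A)=\mathbf E[fv_A^-|Z],\qquad\hat g(A)=\mathbf E[gv_A^+|Z].$$
Let $\mathcal H_k$ be generated by $Z$ and by the $v_A^-$ for the links $A$ of level at most $k$. In particular $\mathcal H_0=\sigma(Z)$. Since $\chi_A=1$, we have $v_A^+=\sigma_Av_A^-$ with a sign $\sigma_A$ depending only on $Z$. So the $v_A^+$ define the same filtration.

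**2.11 Claim.** *With the notation of Section 1, $\mathbf E[fg]=\mathbf E[f_\infty g_\infty]$, and for $k\ge1$,*
$$\Delta_kf=\sum_{A\text{ of level }k}\hat f(A)\,v_A^-,\qquad\Delta_kg=\sum_{A\text{ of level }k}\hat g(A)\,v_A^+ .$$

*Proof.* Work conditionally on $Z$. The $v_A^-$ of level at most $k$ are orthonormal by Claim 2.10, and they form a multiplicative group. Their span therefore consists of all functions measurable with respect to them. The same holds for the $v_A^+$. This gives the two formulas, and also
$$\mathbf E[f_\infty g_\infty|Z]=\sum_{\text{links }A}\sigma_A\hat f(A)\hat g(A).$$

On the other hand, $D_{[-M,M]}=D_{J_-}D_{J_+}\sum_A\chi_A$, where $A$ runs over all sets of crossing checks. Averaging over $V_G$ leaves only the links. Thus $(V_{J_-},V_{J_+})$ has density $\sum_{\text{links}}\sigma_Av_A^-v_A^+$ with respect to the product of its marginals. It follows that $\mathbf E[fg|Z]$ equals the same sum. $\square$

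It remains to bound the increments. The reason they are small is that a check requires a rare marker, and one of the two sides always misses half of that marker. Let $E_k$ be the event that a $k$-marker starts in the open interval $(-\ell_k,n)$.

**2.12 Claim.** *If $k\geq1$ and $n\le m_k$, then*
$$\|\mathbf 1_{E_k}\Delta_kf\|\le\varepsilon_k\|f-f_0\|,\qquad\|\mathbf 1_{E_k^c}\Delta_kg\|\le\varepsilon_k\|g-g_0\| .$$

*Proof.* A $k$-marker starting after $-\ell_k$ has its second half in $[1,\infty)$. Hence
$$\mathbf P[E_k|Z_{J_-}]\le(\ell_k+n)3^{-\ell_k}\le\varepsilon_k^2 .$$
By Bessel's inequality, $\mathbf E[(\Delta_kf)^2|Z]\le\operatorname{Var}(f|Z)$. By $(\ast)$, this conditional variance is a function of $Z_{J_-}$. Its mean is $\|f-f_0\|^2$, so the first bound follows.

For the second bound, consider the classes $\mathcal R$ of subsets of $J_+$ other than the class of $\emptyset$. Put $c(\mathcal R)=\mathbf E[gv_R|Z]^2$ for any $R\in\mathcal R$. By $(\ast)$, these classes and numbers depend only on $Z_{J_+}$. Moreover $\sum_{\mathcal R}c(\mathcal R)=\operatorname{Var}(g|Z)$.

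Let $F(\mathcal R)$ be the event that $E_k$ fails and that some link of level $k$ has its trace in $\mathcal R$. By Claims 2.10 and 2.11,
$$\|\mathbf 1_{E_k^c}\Delta_kg\|^2=\mathbf E\Big[\sum_{\mathcal R}c(\mathcal R)\,\mathbf P[F(\mathcal R)|Z_{J_+}]\Big].$$
So it suffices to show that $\mathbf P[F(\mathcal R)|Z_{J_+}]\le\varepsilon_k^2$.

Suppose $F(\mathcal R)$ occurs, with link $A$. Let $[a,b]$ be the rightmost check of level $k$ in $A$. There are two cases.

- If $b=b(A)$, then $b$ is determined by $\mathcal R$, by Claim 2.10.
- Otherwise $b(A)$ is the right end of a crossing check of lower level, and so $1\le b<n+L_{k-1}$.

Thus $a=b-L_k+1$ belongs to a set of at most $n+L_{k-1}$ values determined by $\mathcal R$. Since $a<n$ and $E_k$ fails, we have $a\le-\ell_k$. The first half of the marker at $a$ then lies in $(-\infty,0]$, where $U$ is independent of $Z_{J_+}$. A union bound gives
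$$\mathbf P[F(\mathcal R)|Z_{J_+}]\le(n+L_{k-1})3^{-\ell_k}\le\varepsilon_k^2 .\qquad\square$$

*Proof of Theorem 2.1(2).* The lower bound is obvious.

By Claim 2.9, only the levels with $m_k\ge n$ have nonzero increments. For those levels $r(m_k)\le r(n)$, so (3) gives $\sum\varepsilon_k^2\le r(n)^2/4$. Claims 2.11 and 2.12 allow us to apply Lemma 1.1 with $\varepsilon=r(n)/2$:
$$\big|\mathbf E[fg]-\mathbf E[f_0g_0]\big|\le r(n)\,\|f-f_0\|\,\|g-g_0\| .$$

By $(\ast)$, $f_0$ and $g_0$ are centered functions of $Z_{J_-}$ and $Z_{J_+}$ respectively. Since $U$ is i.i.d. and independent of $Y$, we have $\rho_Z(n)=\rho_Y(n)$. Hence
$$|\mathbf E[fg]|\le\rho_Y(n)\|f_0\|\|g_0\|+r(n)\|f-f_0\|\|g-g_0\|\le\max(\rho_Y(n),r(n))\,\|f\|\,\|g\|,$$
the last step by Cauchy–Schwarz. Letting $M\to\infty$ ends the proof. $\square$

### 2.5. Optimality

No condition on the rate can be added to Corollary 2.2. Indeed, a sequence with $\rho(n)=0$ for some $n$ is $m$-dependent, so its double tail is trivial by Proposition 0.1. For the same reason, a nondegenerate $m$-dependent sequence cannot satisfy the conclusion of Corollary 2.3.

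Proposition 0.1 also shows that the sequences of Corollary 2.2 are not absolutely regular, and that they have $\rho^*(n)=1$ for all $n$. So even with finitely many states, no positive rate of ρ-mixing implies absolute regularity or $\rho^*(n)<1$.

I have not tried to minimize the number of states.

### 2.6. Appendix: Checks cannot cancel on a long interval

**2.13 Lemma.** *Let $A$ be a finite set of checks of level at most $k$. Let $G$ be an interval of at least $m_k$ points, disjoint from $T(A)$. Then some point of $G$ lies in no check of $A$.*

*Proof.* We use induction on $k$. For $k=0$ the set $A$ is empty and there is nothing to prove.

Let $k\ge1$, and shrink $G$ to exactly $m_k$ points. The checks of level $k$ are disjoint and longer than $G$, so those belonging to $A$ cut $G$ into at most three intervals. One of these, $G'$, has at least $m_k/3=2Q_k$ points. Let $A'$ consist of the checks of $A$ of level less than $k$.

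If $G'$ meets no check of level $k$ in $A$, then $T(A')\cap G'=\emptyset$. The induction hypothesis then provides the required point.

Otherwise $G'$ lies inside a check $I=[a,b]\in A$ of level $k$, and $T(A')\cap G'=T(I)\cap G'$. We show that this cannot happen.

Since $m_{k-1}<Q_k/4$, there is $t\equiv a\pmod{Q_k}$ such that $[t-m_{k-1},t+m_{k-1}]\subset G'$. By the definition of $T_k$, the only point of $T(I)$ in this interval is $t$. So it is also the only point of $T(A')$ there.

Apply the induction hypothesis to $A'$ on each side of $t$. We obtain points $t'<t<t''$ of that interval lying in no check of $A'$. The checks of $A'$ situated between $t'$ and $t''$ then form a set $A''$ with $T(A'')=\{t\}$. But by Claim 2.5, $T(A'')$ is either empty or has at least two points. $\square$

## 3. Markov chains

### 3.1. Interlaced mixing

Let $X$ be a Markov chain with values in a standard Borel space, not necessarily stationary. Say that $X$ is *$\delta$-contracting at lag $n$* if, for every $t$, the conditional laws of $X_{[t+n,\infty)}$ given $X_t=x$ can be chosen pairwise within total variation distance $\delta$.

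This always holds with $\delta=2\phi_X(n)$. Indeed, almost all of these laws are within $\phi_X(n)$ of the unconditional law, and the others may be redefined.

**3.1 Theorem.** *If $X$ is $\delta$-contracting at lag $n$ with $\delta\le1/2$, then*
$$\rho_X^*(n)\le2\sqrt{\delta(1-\delta)} .$$
*Consequently $\rho^*_X(n)\le2\sqrt{2\phi_X(n)}$ for every Markov chain, and every φ-mixing Markov chain is $\rho^*$-mixing.*

The proof uses the following classical fact; see [6] for the finite case. I include a proof by the spectral argument used in [12].

**3.2 Claim.** *Let $K$ be a Markov kernel whose rows are pairwise within total variation distance $\delta$, and let $\nu$ be any initial law. For centered $h\in L^2(\nu K)$, one has $\|Kh\|^2\le\delta\|h\|^2$.*

*Proof.* The adjoint $K^*$ is a conditional expectation, so it does not increase the oscillation of a bounded function. The kernel $K$ multiplies oscillation by at most $\delta$. Hence $\|(KK^*)^ju\|=O(\delta^j)$ for every bounded centered $u$.

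Such $u$ are dense among the centered functions, and $KK^*$ is self-adjoint. By the spectral theorem, its norm on centered functions is at most $\delta$. $\square$

*Proof of Theorem 3.1.* Let $S,T$ be finite sets at distance at least $n$, and suppose that the first point of $S\cup T$ is in $S$. Cut $S\cup T$ into maximal runs $B_1<B_2<\cdots$, the odd ones in $S$ and the even ones in $T$. The variables $\xi_a=X_{B_a}$ form a Markov chain whose kernels satisfy the assumption of Claim 3.2. Put $\mathcal H_a=\sigma(\xi_1,\dots,\xi_a)$, trivial for $a\le0$.

Let $f=f(X_S)$ and $g=g(X_T)$ be centered. Decompose $f$ along its own variables, as the orthogonal sum over odd $a$ of
$$h_a=\mathbf E[f|\xi_1,\xi_3,\dots,\xi_a]-\mathbf E[f|\xi_1,\xi_3,\dots,\xi_{a-2}].$$
For $a\ge3$, the law of $\xi_a$ given $\mathcal H_{a-2}$ depends only on $\xi_{a-2}$. So $\mathbf E[h_a|\mathcal H_{a-2}]=0$, and this also holds for $a=1$. As $h_a$ is $\mathcal H_a$-measurable, its only possibly nonzero increments are $\Delta_{a-1}h_a$ and $\Delta_ah_a$.

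For even $b$, we therefore have $\Delta_bf=\mathbf E[h_{b+1}|\mathcal H_b]$, where $h_{b+1}=0$ if $B_b$ is the last run. Given $\mathcal H_{b-1}$, the variable $h_{b+1}$ is a centered function of $\xi_{b+1}$ alone. Apply Claim 3.2 with $\nu$ the conditional law of $\xi_b$, and integrate. This gives $\|\Delta_bf\|^2\le\delta\|h_{b+1}\|^2$.

Summing, and arguing in the same way for $g$, we obtain
$$\sum_{b\text{ even}}\|\Delta_bf\|^2\le\delta\|f\|^2,\qquad\sum_{a\text{ odd}}\|\Delta_ag\|^2\le\delta\|g\|^2 .$$
Lemma 1.1 now applies with $\varepsilon=\sqrt\delta$, taking $E_k$ certain for even $k$ and empty for odd $k$. This proves the first assertion. The second follows with $\delta=2\phi_X(n)$ when $\phi_X(n)\le1/4$, and is trivial otherwise. $\square$

**3.3 Remark.** Theorem 3.1 can also be deduced from the "$\mathbb Z$ against $\mathbb Z$" theorem of [12], in its version with minimal hypotheses. The observation needed is that, when the runs are taken in time order, the only nonzero conditional correlations are conditioned on the past alone. Such conditioning preserves $\delta$-contraction.

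### 3.2. Optimality

The bound of Theorem 3.1 is asymptotically sharp as $\delta\to0$.

**3.4 Example.** Let $N$ be a random nonnegative integer with $\mathbf P[N\ge a]=\delta^a$ for $a\ge0$, and put $X_a=\mathbf 1_{\{N\ge a\}}$. This two-state Markov chain is $\delta$-contracting at lag $1$. The variables
$$e_a=\frac{X_a-\delta X_{a-1}}{\sqrt{\delta^a(1-\delta)}},\qquad a\ge1,$$
are centered and orthonormal. For $a\ge2$, the variable $h_a=e_a+\sqrt\delta\,e_{a-1}$ is a multiple of $X_a-\delta^2X_{a-2}$.

Let $f$ and $g$ be the sums of the $h_a$ over the odd and the even $a\in[2,2M+1]$ respectively. Then $f$ depends only on odd times and $g$ only on even times. Moreover
$$\|f\|^2=\|g\|^2=M(1+\delta),\qquad\mathbf E[fg]=(2M-1)\sqrt\delta .$$
Letting $M\to\infty$ gives $\rho^*_X(1)\ge2\sqrt\delta/(1+\delta)$.
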